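\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\vp{\varphi}
\def\ep{\varepsilon}
\DeclareMathOperator{\Int}{int}

\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill$\diamond$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\begin{document}
\sloppy
\title{A short construction of self-indexing energy functions for Morse-Smale diffeomorphisms on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grines, Laudenbach and Pochinka proved that a gradient-like diffeomorphism of a closed orientable 3-manifold has a self-indexing energy function if its one-dimensional separatrices are almost tame and the region between its attractor and its repeller is a product of the expected genus. They also characterized the existence of such a function by Heegaard splittings. We give a simpler proof of both theorems. The saddle points are passed by an explicit formula, and a function is carried from one trapping domain $P$ to another one $Q$ along the unions $P\cup f^{-n}(Q)$. The construction uses neither the $\lambda$-lemma nor incompressible surfaces with boundary.
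\end{abstract}

\noindent{\it Mathematics Subject Classification:} 37B25, 37D15, 57M30.

\noindent{\it Keywords:} gradient-like diffeomorphism, energy function, Heegaard splitting.

\section*{Introduction}

Let $M$ be a closed connected orientable 3-manifold and $f:M\to M$ a Morse-Smale diffeomorphism\footnote{This means that the nonwandering set is finite and hyperbolic, and that stable and unstable manifolds meet transversely.}. An {\it energy function} for $f$ is a Morse function which decreases strictly along the non-periodic orbits and has only the periodic points as critical points. S.~Smale \cite{Sm61} constructed such functions for gradient-like flows. D.~Pixton \cite{Pi} did so for Morse-Smale diffeomorphisms of surfaces, and showed that on $\mathbb S^3$ a wild separatrix can prevent their existence. V.~Grines, F.~Laudenbach and O.~Pochinka \cite{GLP} then found conditions under which a self-indexing energy function exists in dimension 3. Our purpose is to prove their theorems more simply.

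The construction in \cite{GLP} deals in turn with the sinks, the saddles, and the region between the attractor and the repeller. Parts of it are reused in \cite{GLP3,MP}. In \cite{GLP2} the same authors extended and streamlined it: two isotopy arguments became one lemma, and a long proof of incompressibility gave way to a genus argument. That is the simplest version known to us. Each of the three stages is shortened here.

\begin{itemize}
\item A trapping ball whose boundary meets each separatrix once is obtained in \cite[Lemma 4.1]{GLP} through five cases, according to the position of an innermost disc. We show that any disc which is innermost for a whole orbit of spheres will do (Lemma \ref{ball}).

\item At the saddles, the earlier proofs position the balls against a local Morse model by the $\lambda$-lemma, assemble a handlebody, and then fit a function to its pieces. We write the function down, and the handlebody is one of its sublevel sets (Proposition \ref{saddle}). The same formula, applied to $f^{-1}$ and to $f$, serves for both existence theorems.

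\item In the middle region, the earlier proofs remove all intersection curves of two families of surfaces by isotopies. This requires Waldhausen's theorem on incompressible surfaces with boundary. We leave the essential curves in place and count Euler characteristics (Proposition \ref{transfer}). Only the case of closed surfaces is used, and the earlier proofs need that case as well.
\end{itemize}

Several ingredients are borrowed. The statement of Proposition \ref{transfer} is essentially \cite[Lemma 1]{GLP2}. The extension of a function across one layer and the descent from $h^2$ to $h$ in Lemma \ref{ball} come from \cite{GLP}, and Section \ref{nec} follows \cite{Pi,GLP}. The surgery in Lemma \ref{ball} is the classical one for spheres and involutions; compare \cite{To}. The Euler characteristic count is the cut-and-paste argument which O.~Kakimizu \cite{Ka} used to connect Seifert surfaces of minimal genus; see also \cite{ST,PS,HQ}. All of these ingredients are proved below in the form needed.

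\section{Formulation of the results}

All maps and submanifolds are smooth. A {\it domain} is a compact submanifold of codimension zero, possibly disconnected. A domain $P$ is {\it $f$-compressed}, or just {\it compressed}, if $f(P)\subset\Int P$. The periods are arbitrary, and $f$ may reverse orientation.

\begin{defi}\label{energy}
A Morse function $\vp$ on a domain $K$ is a self-indexing energy function on $K$ if:

1) $\vp(f(z))<\vp(z)$ whenever $z,f(z)\in K$ and $z$ is not periodic;

2) its critical points are exactly the periodic points lying in $K$;

3) each such point $p$ is a non-degenerate maximum of $\vp|_{W^u(p)}$ and a non-degenerate minimum of $\vp|_{W^s(p)}$, and $\vp(p)=\dim W^u(p)$.

\noindent When $K=M$ we say that $f$ has a self-indexing energy function.
\end{defi}

The diffeomorphism $f$ is {\it gradient-like} if $\dim W^u(p)>\dim W^u(p')$ for all distinct periodic points with $W^u(p)\cap W^s(p')\ne\emptyset$. Write $\Omega^+,\Sigma^+,\Sigma^-,\Omega^-$ for the sets of periodic points with unstable manifolds of dimension $0,1,2,3$ respectively. Put
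$$\cA=\Omega^+\cup W^u(\Sigma^+),\qquad \cR=\Omega^-\cup W^s(\Sigma^-),$$
$$g^\pm=|\Sigma^\pm|-|\Omega^\pm|+1,\qquad g(f)=\frac{g^++g^-}{2}.$$
The one-dimensional {\it separatrices} are the components of $W^u(\Sigma^+)\setminus\Sigma^+$ and of $W^s(\Sigma^-)\setminus\Sigma^-$. For a sink $\omega$, let $L(\omega)$ be the union of the unstable ones which end at $\omega$. The closed orientable surface of genus $g$ is denoted by $S_g$.

\begin{defi}
The one-dimensional separatrices are almost tamely embedded if each sink $\omega$ is interior to a 3-ball in $W^s(\omega)$ whose boundary meets each separatrix of $L(\omega)$ in exactly one point, and the same holds for $f^{-1}$.
\end{defi}

The following statements are Theorems 2, 3 and 4 of \cite{GLP}. The first is an easy necessary condition, and the other two are the main results.

\begin{theo}\label{T1}
If $f$ has a self-indexing energy function, then $f$ is gradient-like and its one-dimensional separatrices are almost tamely embedded.
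\end{theo}

\begin{theo}\label{T2}
Suppose that $f$ is gradient-like, that its one-dimensional separatrices are almost tamely embedded, and that $M\setminus(\cA\cup\cR)$ is diffeomorphic to $S_{g(f)}\times\R$. Then $f$ has a self-indexing energy function.
\end{theo}

\begin{theo}\label{T3}
Let $f$ be gradient-like. It has a self-indexing energy function if and only if there is a decomposition $M=P^+\cup N\cup P^-$ into domains with disjoint interiors such that:

1) $P^+\supset\cA$ and $P^-\supset\cR$ are handlebodies of genus $g(f)$, compressed by $f$ and by $f^{-1}$ respectively;

2) each of the sets $P^+\cap W^s(\sigma)$, $\sigma\in\Sigma^+$, and $P^-\cap W^u(\sigma)$, $\sigma\in\Sigma^-$, is one closed 2-disc;

3) for some diffeomorphism $\theta:S_{g(f)}\times[0,1]\to N$, every surface $\theta(S_{g(f)}\times\{t\})$ bounds an $f$-compressed handlebody.
\end{theo}

Besides general position, elementary Morse theory \cite{Mi} and the basic properties of invariant manifolds, the proofs use two classical theorems.

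\begin{itemize}
\item[(A)] A 2-sphere in $\R^3$ bounds a ball, and the region between two strictly nested balls is $S^2\times[0,1]$ (Alexander \cite{Al}; see \cite[Theorem 1.1]{Ha} and \cite[Chapter 8]{Hi}). The same holds for circles in $\R^2$.

\item[(W)] For $g\ge1$, a closed connected incompressible\footnote{That is, the surface is not a sphere, and every simple closed curve on it which bounds a disc with interior in the complement also bounds a disc on the surface. In dimension 3 the piecewise linear and smooth versions of (W) are equivalent.} surface in $S_g\times(0,1)$ cobounds a product with each boundary component of $S_g\times[0,1]$ (Waldhausen \cite[Corollary 3.2]{Wa}, the closed case).
\end{itemize}

\section{Properties of compressed domains and energy functions}

We recall some standard facts \cite{Sm67}. The stable manifolds are embedded Euclidean spaces which partition $M$, and so are the unstable ones. The set $W^s(\Omega^+)$ is open and dense. If $f$ is gradient-like, each one-dimensional unstable separatrix lies in the basin of one sink, $\cA$ and $\cR$ are disjoint finite graphs, and $W^s(\Sigma^+)$ is a submanifold.

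For a compressed domain $P$ and a periodic point $p$, iteration gives
\begin{equation}\label{inout}
p\in P\ \Rightarrow\ W^u(p)\subset\Int P,\qquad
p\notin P\ \Rightarrow\ W^s(p)\cap P=\emptyset .
\end{equation}
Moreover $M\setminus\Int P$ is $f^{-1}$-compressed. If $\vp$ is a self-indexing energy function for $f$, then $3-\vp$ is one for $f^{-1}$.

\begin{lemm}\label{coord}
Let $\Sigma$ be an invariant set of periodic points with $q$-dimensional unstable manifolds. There are coordinates $(x,y)\in\R^q\times\R^{3-q}$ centered at each point of $\Sigma$, in which $\{x=0\}$ and $\{y=0\}$ are the local stable and unstable manifolds, and there is $\lambda\in(0,1)$ such that near $\Sigma$
\begin{equation}\label{hyp}
|x|\le\lambda\,|x\circ f|,\qquad |y\circ f|\le\lambda\,|y| .
\end{equation}
\end{lemm}

\begin{demo}
Straighten the local invariant manifolds. By hyperbolicity, after linear changes of $x$ and $y$ the derivatives $\partial_y(y\circ f)$ and $\partial_x(x\circ f^{-1})$ have norm less than 1 on $\Sigma$. The map $y\circ f$ vanishes on $\{y=0\}$, and $x\circ f^{-1}$ vanishes on $\{x=0\}$. The mean value inequality gives (\ref{hyp}).
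\end{demo}

Any pair $(x\circ f^m,\,y\circ f^{-n})$ has the same properties near $\Sigma$. For large $m$, the submersion $x\circ f^m$ is defined and satisfies its inequality near any given compact subset of $W^s(\Sigma)$.

\begin{defi}
A filling of a compressed domain $P$ is a self-indexing energy function on $P$ which takes its maximum exactly on $\partial P$.
\end{defi}

By composing with a diffeomorphism of $\R$, the boundary value can be made any number above the critical values. This definition and the next lemma also apply to the restriction of $f$ to $W^s(\Sigma)$, for which the points of $\Sigma$ are sinks.

\begin{lemm}\label{glue}
Let $P\subset\Int Q$ be compressed domains, where $Q=M$ is allowed. Let $\vp$ be a filling of $P$ with boundary value $c$. Let $\psi$ be a self-indexing energy function on $Q\setminus\Int P$, equal to $c$ on $\partial P$ and greater elsewhere. Then $\vp$ and $\psi$ combine, after a small change near $\partial P$, into a self-indexing energy function on $Q$.
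\end{lemm}

\begin{demo}
The combined function $u$ is continuous. It decreases strictly along non-periodic orbits, since no orbit leaves $P$. Take a thin collar $C=\partial P\times[-1,1]$ without periodic points, with coordinate $s$, such that $\partial_su\ge\kappa>0$ on both sides of $\partial P=\{s=0\}$. Let $\tau(s)$ be a bump function equal to 1 near 0, with $s\tau'(s)\le0$. The function $\tilde u=u-\tau\cdot(u-c-\kappa s)$ is smooth, and
$$\partial_s\tilde u=(1-\tau)\,\partial_su+\tau\kappa-\tau'\cdot(u-c-\kappa s)\ge\kappa .$$
On the compact set $C\cup(Q\cap f^{-1}(C))$ the function $u-u\circ f$ has a positive minimum. If the support of $\tau$ is small, $|\tilde u-u|$ is less than half of this minimum, so $\tilde u$ still decreases along orbits.
\end{demo}

\section{Necessary conditions}\label{nec}

We prove Theorem \ref{T1} and the necessity in Theorem \ref{T3}. Let $\vp$ be a self-indexing energy function on $M$. A non-periodic point $z\in W^u(p)\cap W^s(p')$ satisfies $\vp(p)>\vp(z)>\vp(p')$. Hence $f$ is gradient-like.

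Let $U\subset W^s(\Sigma^+)$ be a compact Morse neighborhood of the set $\Sigma^+$ of minima of $\vp|_{W^s(\Sigma^+)}$. Every forward orbit starting in $W^s(\Sigma^+)\setminus U$ visits the compact set $f^{-1}(U)\setminus\Int U$, where $\vp>1$. Thus, for small $\ep>0$, we have $\vp>1+\ep$ on $W^s(\Sigma^+)\setminus U$. So $\{\vp\le1+\ep\}$ meets each $W^s(\sigma)$, $\sigma\in\Sigma^+$, in one disc. The same argument with backward orbits shows that $\{\vp=1-\ep\}$ meets each unstable separatrix of $\sigma$ in one point.

By Morse theory, $\{\vp\le1-\ep\}$ is a disjoint union of balls, one around each sink. By (\ref{inout}) each ball lies in the basin of its sink. Together with the same facts for $f^{-1}$, this proves Theorem \ref{T1}.

Now put $P^+=\{\vp\le1+\ep\}$, $P^-=\{\vp\ge2-\ep\}$ and $N=\vp^{-1}([1+\ep,2-\ep])$. The domain $P^\pm$ consists of $|\Omega^\pm|$ balls and $|\Sigma^\pm|$ one-handles. It is connected, because $M$ arises from it by attaching handles of index 2 and 3. So it is a handlebody of genus $g^\pm$. The level sets of $\vp$ make $N$ a product, whence $g^+=g^-=g(f)$. All regular sublevel sets are compressed, and conditions 1)--3) of Theorem \ref{T3} follow. \hfill$\diamond$

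\section{Construction of a self-indexing energy function}

From now on $f$ is gradient-like.

\subsection{Auxiliary lemmas}

Let $S$ be a closed connected orientable manifold of dimension at most 2. A closed connected hypersurface separates the cylinder $S\times\R$, since any loop can be slid off it. It separates the two ends exactly when its homology class mod 2 is non-zero. We call it a {\it level} if it separates the ends and is diffeomorphic to $S$. The next lemma is known; compare \cite[Theorem 3.3]{GZM} and \cite[Corollary 1]{GLP2}.

\begin{lemm}\label{levels}
1) A closed connected surface separating the ends of $S_g\times\R$ has genus at least $g$.

2) Let $F\subset S_g\times\R$ be a level and $\Delta$ a disc meeting $F$ transversely, exactly along $\partial\Delta$. Then one component of the surface obtained by surgery\footnote{Remove from $F$ a thin annulus around $\partial\Delta$ and cap off with two parallel copies of $\Delta$.} along $\Delta$ is a level.

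3) Two disjoint levels in $S\times\R$ cobound a copy of $S\times[0,1]$.
\end{lemm}

\begin{demo}
1) The projection of the surface to $S_g$ has degree $\pm1$, so it induces an injection on $H^1(\,\cdot\,;\R)$.

2) Surgery preserves the homology class, so some component separates the ends. Its genus is at most $g$, hence equal to $g$.

3) This is clear if $S$ is a point, and follows from (A) if $S$ is a circle or a sphere. Otherwise every level is incompressible: surgery along an essential curve would leave only components of genus less than $g$, contrary to 2). By (W), the lower level cobounds a product with $S\times\{t\}$ for large $t$. Apply (W) again in this product.
\end{demo}

The hypotheses of the theorems allow tangencies, which are removed as follows.

\begin{rema}\label{transv}{\rm
Let a domain $P=\{\rho\le0\}$, where 0 is a regular value of $\rho$, meet a submanifold $Y$ in a codimension zero submanifold $D$ of $Y$, with $\partial P\cap Y$ compact. Choose a function $r$ on $M$ such that $r\le0$ on $D$, $r\ge0$ on $Y\setminus D$, and $r|_Y$ is a regular defining function of $D$ near $\partial P\cap Y$. For small $t>0$ the domain $\{\rho+tr\le0\}$ is $C^1$-close to $P$, still meets $Y$ in $D$, and has boundary transverse to $Y$.}
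\end{rema}

\begin{lemm}\label{ball}
If the one-dimensional separatrices are almost tamely embedded, there is a compressed union $B_0\subset W^s(\Omega^+)$ of 3-balls, one around each sink, whose boundary meets each one-dimensional unstable separatrix once and transversely.
\end{lemm}

\begin{demo}
Let $\omega$ be a sink of period $k$. Call a sphere in $W^s(\omega)\setminus\{\omega\}$ {\it good} if it encloses $\omega$ and meets each separatrix of $L(\omega)$ once and transversely. A good sphere exists by Remark \ref{transv}, and it misses its image under $f^{2^ik}$ for large $i$. Let $h$ be a positive power of $f^k$. A good sphere which misses its image under $h$ bounds an $h$-compressed ball, since $\omega$ is attracting. The main point is the following claim.

{\it If some good sphere $F$ misses $h^2(F)$, then some good sphere misses its image under $h$.}

The surface $G=\bigcup_{j\ \mathrm{odd}}h^j(F)$ is a disjoint union of spheres, and so is $h(G)\supset F$. By general position in $(W^s(\omega)\setminus\{\omega\})/h$, we may assume that $F$ is transverse to $G$ and that $F\cap G$ misses $L(\omega)$. Among such spheres $F$, choose one for which the finite number of circles in $F\cap G$ is least. Suppose that this number is not zero.

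Take an innermost disc $\Delta\subset G$, so that $\Delta\cap h(G)=\partial\Delta$. After applying an even power of $h$, we have $\partial\Delta\subset F$. The disc $\Delta$ misses $h^j(\Delta)$ for all $j\ne0$. Indeed, for even $j$ the two discs lie on different spheres of $G$. For odd $j$ they can meet only if the components $\partial\Delta$ and $h^j(\partial\Delta)$ of $G\cap h(G)$ coincide, and no circle in $W^s(\omega)$ is $h^j$-invariant.

Surgery along $\Delta$ gives a sphere $F'=F_0\cup\Delta'$ enclosing $\omega$, where $F_0\subset F\setminus\partial\Delta$ and $\Delta'$ is a copy of $\Delta$ pushed slightly off $G$. Each separatrix of $L(\omega)$ crosses $F'$ at most twice, and an odd number of times. So $F'$ is good. For $j\ne0$ the disc $\Delta'$ misses $h^j(F\cup\Delta')$, and therefore
$$F'\cap h^j(F')=F_0\cap h^j(F_0).$$
Thus $F'$ misses $h^2(F')$, the circle $\partial\Delta$ has disappeared, and no circle has appeared. This contradiction proves the claim.

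Applying the claim $i$ times, we get an $f^k$-compressed ball $B$ with good boundary. Let $B^t$ be $B$ with an outer collar of width $\ep t$ added. For small $\ep$, the union $\bigcup_{j=0}^{k-1}f^j(B^{j/k})$ is $f$-compressed and its boundary spheres are good. Do this for every orbit of sinks.
\end{demo}

\subsection{Carrying a filling from one domain to another}

We consider a manifold $W$ and an attractor $A\subset W$ of one of two kinds:
\begin{itemize}
\item[(a)] $W=W^s(\Sigma)$ and $A=\Sigma$, with $\Sigma$ as in Lemma \ref{coord} and $q\le2$;
\item[(b)] $W=M\setminus\cR$ and $A=\cA$, when $M\setminus(\cA\cup\cR)\cong S_{g(f)}\times\R$.
\end{itemize}
In case (b) the graph $\cA\cup\cR$ is nowhere dense, so each of its components accounts for at least one end of its complement. As there are only two ends, $\cA$ and $\cR$ are connected and lie one at each end. Thus, in both cases, $W\setminus A$ is a finite union of cylinders $S\times\R$. In each of them one end converges to $A$ and the other leaves all compact subsets of $W$.

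A {\it section} is a domain $P\subset W$ with $A\subset\Int P$ whose boundary consists of one level in each cylinder. If $P$ is compressed, the compact invariant set $\bigcap_nf^n(P)$ lies in the unstable manifolds (for $f|_W$) of its periodic points, so it equals $A$. Hence $f^n(P)$ lies in any given neighborhood of $A$ for large $n$.

\begin{prop}\label{transfer}
Let $P$ and $Q$ be compressed sections. If $P$ has a filling $\vp$, then $Q$ has a filling which equals $\vp\circ f^{-n}$ near $A$, for some $n\ge0$.
\end{prop}

\begin{demo}
For two sections, write
$$P\prec Q\quad\text{if}\quad f(Q)\subset\Int P\ \text{ and }\ P\subset\Int Q.$$
Both are then compressed, and $Q\setminus\Int P$ is a product by Lemma \ref{levels}. This product never contains both $z$ and $f(z)$, so its height function is a self-indexing energy function on it. By Lemma \ref{glue}, a filling of $P$ gives one of $Q$, unchanged near $A$. Conversely, if $\vp$ fills $Q$, then $\vp\circ f^{-1}$ fills $f(Q)$, and $f(Q)\prec P$. It therefore suffices to show that any two compressed sections $P,Q$ are equivalent under the relation $\sim$ generated by $\prec$.

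For $0\le t\le1$, let $P^t$ be $P$ with an outer collar of width $\ep t$ added. For small $\ep$ we have $P\prec P^1\prec f^{-1}(P)$. So $P$ is equivalent to its iterates and to its small perturbations. We may thus assume that the hypersurfaces
$$\cF=\bigcup_{n\in\Z}f^n(\partial P),\qquad \cG=\bigcup_{n\in\Z}f^n(\partial Q)$$
are transverse.

\smallskip
{\it Step 1: if $\dim W=3$, we may assume that no circle of $\cF\cap\cG$ bounds a disc in $\cF$ or in $\cG$.} These circles form finitely many $f$-orbits. Suppose, by symmetry, that one of them bounds a disc in $\cG$. Passing to an innermost disc and to an iterate, we find a disc $\Delta\subset\cG$ with $\Delta\cap\cF=\partial\Delta\subset\partial P$. Its interior lies in one of the layers $(\Int P)\setminus f(P)$ and $f^{-1}(\Int P)\setminus P$. Push $\partial P$ slightly into that layer, perform surgery along what remains of $\Delta$, and keep only a level in the cylinder concerned (Lemma \ref{levels}). The result lies in the layer, so it bounds a section $P'$ with $P'\prec P$ or $P\prec P'$. It meets $\cG$ in fewer circles than $\partial P$ does. Hence the process ends.

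\smallskip
{\it Step 2: a chain from $P$ to an iterate of $Q$.} Replacing $Q$ by an iterate, assume that $Q\subset\Int P$, and choose $m$ with $P\subset\Int f^{-m}(Q)$. Put
$$X_n=P^{\,n/m}\cup f^{-n}\bigl(Q^{\,1-n/m}\bigr),\qquad n=0,\dots,m.$$
Take $\ep$ so small that $X_0=P$, $X_m=f^{-m}(Q)$, and the two boundaries occurring in each $X_n$ intersect in the same pattern as $\partial P$ and $f^{-n}(\partial Q)$. Comparing the unions term by term gives
$$f(X_{n+1})\subset\Int X_n,\qquad X_n\subset\Int X_{n+1}.$$
Add to $X_n$ the relatively compact components of $W\setminus X_n$, round the corners, and call the result $P_n$. Both inclusions persist. If the $P_n$ are sections, then $P=P_0\prec\dots\prec P_m=f^{-m}(Q)\sim Q$, and we are done.

Fix $n$ and work in one cylinder $S\times\R$. There $P_n$ and its complement are both connected, so their common boundary $E$ is connected and separates the ends. It is a level if $\dim W\le2$, or if the two levels bounding the terms of $X_n$ are disjoint. Otherwise these two levels cut each other into pieces with non-empty boundary. By Step 1 no piece is a disc, so every piece has $\chi\le0$. The Euler characteristics of the pieces add up to $2\chi(S)$.

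Each piece lies either on the boundary of the union of the two terms or on the boundary of their intersection, and not on both. Up to rounding, $E$ is a component of the first boundary. The second boundary has a component $E'$ which separates the ends. Discarding the other pieces, we get
$$\chi(E)+\chi(E')\ge2\chi(S).$$
By Lemma \ref{levels}, neither term exceeds $\chi(S)$. Thus $\chi(E)=\chi(S)$, and $E$ is a level.
\end{demo}

In case (a), the small compressed section $\{x=0,\ |y|\le\ep\}$ is filled by $|y|^2$. This gives the following.

\begin{coro}\label{discs}
In case (a), every compressed section has a filling equal to $|y\circ f^{-n}|^2$ near $\Sigma$, for some $n\ge0$.
\end{coro}

\subsection{Passing the saddle points}

\begin{prop}\label{saddle}
Let $\Sigma$ be an invariant set of saddles with $q$-dimensional unstable manifolds. Let $P\ne M$ be a compressed domain which meets each $W^s(\sigma)$, $\sigma\in\Sigma$, in one closed $(3-q)$-disc, with $\partial P$ transverse to $W^s(\sigma)$. Then there are a compressed domain $B\subset\Int P$ and a self-indexing energy function
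$$\psi:P\setminus\Int B\to[q-\tfrac12,\,q+\tfrac12]$$
with critical set $\Sigma$, such that $\psi^{-1}(q-\frac12)=\partial B$ and $\psi^{-1}(q+\frac12)=\partial P$.
\end{prop}

\begin{demo}
The set $D=P\cap W^s(\Sigma)$ is a compressed section of $W^s(\Sigma)$. Let $\eta$ be the filling of $D$ given by Corollary \ref{discs}. By the observation after Lemma \ref{coord}, we may assume that $\eta=|y|^2$ near $\Sigma$ and that $x$ is defined near all of $D$. Extend $\eta$ to a neighborhood of $D$ in $M$, keeping $\eta=|y|^2$ near $\Sigma$. On a small compact neighborhood $U$ of $D$ in $P$ we have:
\begin{itemize}
\item[(i)] $|x|\le\lambda|x\circ f|$, and $x$ vanishes exactly on $D$;
\item[(ii)] $0\le\eta\circ f\le\eta$, and $\eta\circ f<\eta$ on $D\setminus\Sigma$;
\item[(iii)] $d\eta$ is non-zero on $\ker dx$, except at the points near $\Sigma$ where $y=0$.
\end{itemize}
Indeed, (ii) and (iii) hold near $\Sigma$ because $\eta=|y|^2$ there. Along the rest of $D$, the strict forms of (ii) and (iii) hold because $\eta$ is a filling, and they are open conditions.

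Let $\rho$ be the distance to $\partial P$ on $P$. By transversality, a vector field along $\partial D$ which is tangent to $W^s(\Sigma)$ and points out of $D$ extends to a field $\xi$ near $\partial D$ with
$$dx(\xi)=0,\qquad d\eta(\xi)>0,\qquad d\rho(\xi)<0 .$$

{\it The formula.} Put $C=\{\rho\le\delta\}$ and $T=U\cap\{|x|^2\le\delta\}$. As $\delta\to0$, the compact sets $T$ and $P\cap f^{-1}(T)$ both decrease to $D$, while $C$ decreases to $\partial P$ and $C\cap T$ to $\partial D$. Fix $\delta$ so small that $T$ and $P\cap f^{-1}(T)$ lie in the interior of $U$ relative to $P$, that $C$ is a collar disjoint from $f(P)$, and that $\xi$ is defined on $C\cap T$.

Choose a smooth $\beta:[0,\infty)\to[0,1]$ with $\beta(0)=1$, $\beta'<0$ on $[0,\delta)$ and $\beta=0$ on $[\delta,\infty)$. Define
\begin{equation}\label{formula}
a=\beta(\rho),\qquad b=c\,\beta(|x|^2)\,(1+\eta),\qquad \psi=a+b-ab .
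\end{equation}
Here $a$ and $b$ are extended to $P$ by zero outside $C$ and $T$ respectively, and $c\in(0,1)$ is so small that $b<1$. Since $1-\psi=(1-a)(1-b)$, we have $b\le\psi\le1$, with $\psi=1$ exactly on $\partial P$.

\smallskip
{\it Decrease along orbits.} Since $a=0$ on $f(P)$, we have $\psi\circ f=b\circ f$. If $z\in P$ and $b(f(z))>0$, then $z\in P\cap f^{-1}(T)\subset U$. By (i) and (ii), neither factor of $b$ increases from $z$ to $f(z)$. The factor $\beta(|x|^2)$ decreases strictly if $z\notin D$, and the factor $1+\eta$ does so if $z\in D\setminus\Sigma$. Consequently, for every $z\in P\setminus\Sigma$,
\begin{equation}\label{decr}
\psi(f(z))=0\quad\text{or}\quad\psi(f(z))<\psi(z).
\end{equation}

{\it Critical points.} We have $d\psi=(1-b)\,da+(1-a)\,db$. Suppose first that $a>0$. Outside $T$ we get $d\psi=da\ne0$. On $T$ we get $d\psi(\xi)>0$, because $da(\xi)>0$ and $db(\xi)\ge0$.

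Suppose next that $a=0<b$, so that $d\psi=db$. By (iii), $db$ is non-zero on $\ker dx$ unless we are near $\Sigma$ and $y=0$. In that case $db=c\beta'(|x|^2)\,d|x|^2$, which vanishes only for $x=0$. Thus $\Sigma$ is the critical set of $\psi$ in $\{\psi>0\}$. Near $\Sigma$,
$$\psi=c+c\beta'(0)|x|^2+c|y|^2+\text{terms of order at least four},$$
which gives the non-degeneracy required in Definition \ref{energy}.

\smallskip
Put $B=\{\psi\le c/2\}$. By (\ref{decr}), this domain is compressed, $\Sigma$ is the set of periodic points in $P\setminus\Int B$, and $\psi$ decreases strictly along the other orbits there. It remains to compose $\psi$ with a diffeomorphism of $\R$ sending $c/2,\,c,\,1$ to $q-\frac12,\,q,\,q+\frac12$.
\end{demo}

\subsection{Proof of Theorem \ref{T2}}

Take $B_0$ from Lemma \ref{ball}. By Corollary \ref{discs} it has a filling, and we make the boundary value $\frac12$. The domain $M\setminus\Int B_0$ is $f^{-1}$-compressed and meets each $W^u(\sigma)$, $\sigma\in\Sigma^+$, in one arc, transversely at the ends. Apply Proposition \ref{saddle} to $f^{-1}$, this domain and $\Sigma^+$, with $q=2$. We obtain $B$ and $\psi$. The domain $P^+=M\setminus\Int B$ is $f$-compressed. Lemma \ref{glue} joins the filling of $B_0$ with $3-\psi$ into a filling $\vp^+$ of $P^+$, with boundary value $\frac32$ and critical set $\Omega^+\cup\Sigma^+$.

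By (\ref{inout}), $P^+$ contains $\cA$ in its interior and misses $\cR$. It consists of $B_0$ and $|\Sigma^+|$ one-handles, and it is connected because $\cA$ is. So $\partial P^+$ is a connected surface of genus $g^+$ which separates $\cA$ from $\cR$. Lemma \ref{levels} gives $g^+\ge g(f)$.

Exchanging $f$ and $f^{-1}$, we get a domain $P^-$ around $\cR$, a filling $\vp^-$ of it for $f^{-1}$, and the inequality $g^-\ge g(f)$. Since $g^++g^-=2g(f)$, both inequalities are equalities. Thus $P^+$ and $Q=M\setminus\Int P^-$ are compressed sections in case (b).

By Proposition \ref{transfer}, $Q$ has a filling, and we make its boundary value $\frac32$. Lemma \ref{glue} joins it with $3-\vp^-$ into a self-indexing energy function on $M$. \hfill$\diamond$

\subsection{Proof of Theorem \ref{T3}}

Necessity was proved in Section \ref{nec}. Assume conditions 1)--3). Conditions 1) and 3) survive a small isotopy of the decomposition. By Remark \ref{transv} we may therefore assume that $\partial P^\pm$ is transverse to the invariant manifolds in 2).

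Apply Proposition \ref{saddle} to $f$, $P^+$ and $\Sigma^+$, with $q=1$. We obtain $B$ and $\psi$, and $P^+$ is $B$ with $|\Sigma^+|$ one-handles attached. Since $\cR\subset\Int P^-$, the periodic points in $B$ are exactly the sinks. By (\ref{inout}), $B\subset W^s(\Omega^+)$, so no component of $B$ contains two sinks.

Every component of $B$ contains a sink. This is clear if $\Sigma^+$ is empty. Otherwise consider the forward invariant set $B'=B\cup\{\psi<1\}$, which deformation retracts to $B$. As $P^+$ is connected, each component of $B'$ has a point $\sigma\in\Sigma^+$ in its closure. Near $\sigma$ the set $B'$ consists of two cones, each containing the beginning of an unstable separatrix. The component therefore contains a whole separatrix, and the sink at its end.

Attaching one-handles does not change $H_2$, so $H_2(B;\R)=0$. Also $\chi(B)=1-g(f)+|\Sigma^+|$. Hence
$$0\le\dim H_1(B;\R)=|\Omega^+|-\chi(B)=g(f)-g^+ .$$
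In the same way $g(f)\ge g^-$. So equality holds in both, and $H_1(B;\R)=0$. Each component of $B$ lies in some $W^s(\omega)\cong\R^3$. Its boundary is connected, by Alexander duality, and has Euler characteristic 2. It is thus a sphere around $\omega$, and $B$ is a compressed section of $W^s(\Omega^+)$.

Corollary \ref{discs} and Lemma \ref{glue} now give a filling $\vp^+$ of $P^+$. Likewise $P^-$ has a filling $\vp^-$ for $f^{-1}$. Make both boundary values $\frac43$.

We may assume that $\theta(S_{g(f)}\times\{0\})=\partial P^+$. A non-empty compressed domain meets the dense set $W^s(\Omega^+)$, so it contains a sink. The compressed side of $\theta(S_{g(f)}\times\{t\})$ is therefore the side containing $P^+$. It follows that $\theta(z,t)\mapsto(4+t)/3$ is a self-indexing energy function on $N$. Two applications of Lemma \ref{glue} join $\vp^+$, this function and $3-\vp^-$ into a self-indexing energy function on $M$. \hfill$\diamond$

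\end{document}
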